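\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{\bf Superelliptic subcovers of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the cyclic covers of the projective line with at least $128$ branch points that are covered by the Hermitian curve over $\F_{p^2}$, where $p$ is a prime.
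All of them are Galois subcovers, and the hyperelliptic subcovers of genus at least $63$ are quotients of the single curve $z^2=s^p-s$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime number $p$ and an algebraic closure $K$ of $\F_p$.
Curves are taken to be smooth, projective and connected over $K$, unless they are called plane curves.
For a power $q$ of $p$, the {\it Hermitian curve} $H_q$ is the Fermat curve of degree $q+1$.
A curve $C$ is a {\it subcover} of $H_q$ if there is a nonconstant morphism $H_q\to C$, and a {\it Galois subcover} if $C\cong H_q/G$ for a subgroup $G$ of $\Aut(H_q)$.
Subcovers defined over $\F_{q^2}$ are maximal curves, and they account for most of the known ones.
For $q=p$ they are also superspecial.

Galois subcovers can be listed by group theory, as was begun in \cite{GSX}.
Much less is known about arbitrary subcovers.
Giulietti and Korchm\'aros \cite{GK} found the first maximal curves that are not subcovers.
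An example with $q$ prime, namely $q=11$, appeared only recently \cite{BMN}.
There are also subcovers that are not Galois subcovers, see \cite[Theorem 1.4]{BBTZ} and \cite[\S 1.2]{MW1}, but $q$ is not a prime in these examples.
This leaves the problem of determining the subcovers of $H_p$, and in particular of deciding whether all of them are Galois subcovers.

Two positive results are closest to ours.
Bartoli, Montanucci and Torres \cite{BMT} proved that an $\F_{p^2}$-maximal curve of genus $g\ge2$ with more than $84(g-1)$ automorphisms is a Galois subcover of $H_p$.
Ma and Wang \cite[Theorem B]{MW1} proved that a separable cover $H_q\to C$ of degree at most $q/3$ onto a maximal curve of genus at least $2$ is Galois.
The degree condition is automatic when $2g(C)\ge 3q$.
It never holds for a hyperelliptic subcover of $H_p$: such a curve has at most $2(p^2+1)$ rational points, while $H_p$ has $p^3+1$.

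In this paper we solve the problem for the curves $y^m=f(x)$, of any degree $m$, whose number of branch points exceeds an absolute constant.
The genus need not grow with $p$, and the covers may have degree of order $p^2$.
From now on we write $H=H_p$ and $N=p+1$.
For a divisor $m$ of $N$, let $Y_m$ be the curve
\[
Y_m:\quad z^m=s^p-s .
\]
Then $Y_N\cong H$, and $Y_m$ is the quotient of $Y_N$ by a cyclic group.
We call a subgroup of $\Aut(Y_m)$ {\it admissible} if it preserves $K(s)$ and acts on it faithfully, through a subgroup of $\PGL_2(\F_p)$ of order prime to $p$.
Such a group is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
Our results are the following.

\begin{theo}\label{thm:A}
Let $C\to\bP^1$ be a cyclic cover with at least $128$ branch points.
The following are equivalent.
\begin{enumerate}
\item[\rm (i)] $C$ is a subcover of $H$.
\item[\rm (ii)] $C$ is a Galois subcover of $H$.
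\item[\rm (iii)] $C\cong Y_m/G$ for a divisor $m$ of $p+1$ and an admissible group $G$.
\end{enumerate}
If at least four branch points have ramification index greater than $2$, then every separable cover $H\to C$ is Galois.
\end{theo}

\begin{theo}\label{thm:B}
Every hyperelliptic subcover of $H$ of genus at least $63$ is the quotient of $z^2=s^p-s$ by an admissible group.
\end{theo}

Theorem \ref{thm:B} restricts the number and the genera of these curves, see Corollary \ref{cor:genera}.
For arbitrary Galois groups we obtain a quotient in two steps.

\begin{theo}\label{thm:C}
Let $C\to\bP^1$ be a Galois cover with at least $128$ branch points.
If $C$ is a subcover of $H$, then $C\cong (H/U)/G$, where $U\subset\Aut(H)$ is cyclic and $G\subset\Aut(H/U)$ is isomorphic to a subgroup of $\PGL_2(\F_p)$ of order prime to $p$.
\end{theo}

We do not settle the problem for all subcovers.
Covers of the line with fewer branch points, and curves with no suitable Galois map to the line, remain open.
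The constants have not been optimized.

The proof studies the function $x$ on $H$ obtained by composing $H\to C\to\bP^1$.
It has at least $128$ fibers in which every point is ramified.

First, we show that $x$ is cut out by a pencil of plane curves of degree at most $p/60$.
This is Lazarsfeld's vector bundle argument for pencils on plane curves \cite[\S 4]{Laz}, which we check in characteristic $p$.
A different way of writing functions on $H_q$ as ratios of forms is used in \cite{MW2}, for covers of degree less than $q$.

Second, the members of the pencil over the branch points are tangent to $H$ at almost all their points of intersection.
Since the Gauss map of $H$ is the Frobenius map, these are points where the Gauss map of the member agrees with Frobenius.
A determinant of St\"ohr--Voloch type \cite{SV}, formed with the osculating conics of the {\it dual} curve, shows that this can happen so often only on lines and conics.

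Third, an extactic determinant in the sense of \cite{Per} shows that the whole pencil is composed with a pencil of lines or conics.
We bring these into four normal forms, each of which defines a Galois cover $H\to\bP^1$.

Finally, $x$ is a rational function of the parameter of that pencil, and this function takes few values on $\bP^1(\F_p)$.
Counting points on its fiber square, as Voloch \cite{Vol} did for value sets of polynomials, we prove that it is a Galois cover.

Section \ref{sec:pencils} contains the first two steps, and Section \ref{sec:reduction} the third.
The theorems are proved in Section \ref{sec:main}.
Section \ref{sec:genera} draws the consequences for hyperelliptic subcovers.

\section{Pencils on the Hermitian curve}\label{sec:pencils}

A point $a\in\bP^1$ is a {\it completely ramified value} of a function on a curve if every point over $a$ has ramification index at least $2$.
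In this section we describe the functions on $H$ with many such values in terms of plane curves.

\subsection{General facts}

For a vector or matrix $v$, we write $v^{[p]}$ for the result of raising each entry to the $p$-th power.
A line in $\bP^2$ is identified with its vector of coefficients.
Thus $H$ is defined by $\Phi(X)=X^{[p]}\cdot X=0$, and $2g(H)-2=N(N-3)$.
The word {\it rational} applied to points and lines refers to $\F_{p^2}$.
We use the following standard facts, see \cite[Chapters 10 and 12]{HKT}.
\begin{enumerate}
\item[(H1)] The tangent line of $H$ at $P$ is $P^{[p]}$, and it cuts out the divisor $pP+P^{[p^2]}$.
Any other line meets $H$ in $N$ distinct points.
\item[(H2)] For a rational point $P\in H$, there are affine coordinates in which $H$ is $v^p+v=u^N$ and $P$ is its point at infinity.
For a rational point $P\notin H$, the projection from $P$ is isomorphic to the function $s$ on $Y_N$.
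\end{enumerate}

Let $Z$ be a curve.
A prime denotes the derivative with respect to a local parameter, and the field of constants of this derivation is $K(Z)^p$.
Recall that functions have Wronskian zero exactly when they are linearly dependent over the field of constants.
We also use the following fact \cite[\S 1]{SV}.
\begin{enumerate}
\item[(W)] A linear system on $Z$ of degree less than $p$ has nonzero Wronskian.
At a point with vanishing orders $j_0<j_1<\cdots<j_r$, the Wronskian has order $\sum_i(j_i-i)$.
\end{enumerate}

The next lemma is the construction of St\"ohr and Voloch with two maps in place of one.
The degree of a map to $\bP^r$ means the degree of the pullback of $\cO(1)$.

\begin{lem}\label{lem:SV}
Let $\alpha,\beta:Z\to\bP^r$ be morphisms of degrees $d_\alpha$ and $d_\beta$, where $1\le r<p$, and put $\chi=2g(Z)-2$.
Assume that $\det(\alpha,\alpha',\dots,\alpha^{(r)})\ne0$.
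Then the number $M$ of points $Q\in Z$ with $\alpha(Q)=\beta(Q)^{[p]}$ satisfies
\[
rM\le p\,d_\beta+r\,d_\alpha+\frac{r(r-1)}2\chi .
\]
\end{lem}

\begin{proof}
Using local lifts of $\alpha$ and $\beta$, put $\Psi=\det(\beta^{[p]},\alpha,\alpha',\dots,\alpha^{(r-1)})$.
This defines a global section of $\beta^*\cO(p)\otimes\alpha^*\cO(r)\otimes\omega_Z^{r(r-1)/2}$, whose degree is the right hand side above.

Suppose that $\Psi=0$.
Then $\beta^{[p]}=\sum_{i<r}c_i\alpha^{(i)}$ with $c_i\in K(Z)$, and differentiation gives
\[
0=c_{r-1}\alpha^{(r)}+\sum_{i=1}^{r-1}(c_i'+c_{i-1})\alpha^{(i)}+c_0'\alpha .
\]
Hence $c_{r-1},c_{r-2},\dots,c_0$ vanish in turn, which is absurd.
So $\Psi\ne0$.

Let $Q$ be one of the $M$ points and $\tau$ a local parameter at $Q$.
Modulo $\tau^p$, the vector $\beta^{[p]}$ is a constant multiple of $\alpha(Q)$.
Taylor's formula gives $\alpha(Q)\equiv\sum_{i<r}(-\tau)^i\alpha^{(i)}/i!$ modulo $\tau^r$.
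Thus $\Psi$ vanishes to order at least $r$ at $Q$.
\end{proof}

\begin{lem}\label{lem:RH}
Let $R:\bP^1\to\bP^1$ be separable of degree $e$, and let $S\subset\bP^1$ have $n$ elements.
Then $R$ is unramified at no fewer than $e(n-4)+4$ points of $R^{-1}(S)$.
Moreover $R$ has at most three completely ramified values.
\end{lem}

\begin{proof}
The ramification indices satisfy $\sum_b(e_b-1)\le2e-2$, and $e_b\le2(e_b-1)$ at a ramified point.
So the ramified points account for at most $4e-4$ of the total degree $ne$ over $S$.
A completely ramified value contributes at least $e/2$ to $\sum_b(e_b-1)$.
\end{proof}

\subsection{Extension to the plane}

\begin{prop}\label{prop:plane}
Let $x$ be a separating function on $H$ with at least $128$ completely ramified values.
Then $x$ is the restriction of $F_1/F_0$, where $F_0$ and $F_1$ are coprime forms of a degree $k$ with $60k\le p$.
In particular $p>60$.
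\end{prop}

\begin{proof}
Let $\delta$ be the degree of $x$.
The Hurwitz formula gives $N(N-3)+2\delta\ge128\cdot\delta/2$, so that $\delta<N^2/62$.

Let $A=x^*\cO(1)$, and let $V\subset H^0(H,A)$ be the pencil defining $x$.
The kernel $\cF$ of $V\otimes\cO_{\bP^2}\to A$ is a vector bundle of rank $2$.
Its dual $\cE$ has $c_1=N$ and $c_2=\delta$, and there is an exact sequence
\begin{equation}\label{eq:LM}
0\longrightarrow V^\vee\otimes\cO_{\bP^2}\longrightarrow\cE\longrightarrow A^{-1}(N)\longrightarrow0 .
\end{equation}
By Riemann--Roch, $\chi(\cE\otimes\cE^\vee)=4+N^2-4\delta>4$.
A slope stable bundle on $\bP^2$ has $h^0(\cE\otimes\cE^\vee)=1$ and $h^2(\cE\otimes\cE^\vee)=0$ in any characteristic, so $\cE$ is not stable.
Hence there is an exact sequence
\[
0\longrightarrow\cO(N-k)\longrightarrow\cE\longrightarrow I_W(k)\longrightarrow0
\]
with $k\le N/2$ and $W$ finite.
Comparing second Chern classes, we get $k(N-k)\le\delta$.

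Since $N-k>0$, the subsheaf $\cO(N-k)$ is not contained in $V^\vee\otimes\cO$.
It therefore maps nontrivially to $A^{-1}(N)$ in \eqref{eq:LM}.
At the generic point $\eta$ of $H$, the line $\cO(N-k)(\eta)$ in $\cE(\eta)$ is thus different from the line spanned by the image of $V^\vee$.
So the maps from $V^\vee\otimes K(H)$ to $\cE(\eta)$ and to $\cO(k)(\eta)$ have the same kernel.
This kernel is the annihilator of $\ker(V\otimes K(H)\to A(\eta))$.
In the basis of $V^\vee$ dual to $(1,x)$, it is spanned by $(1,x)$.
Hence the images $F$ and $F'$ of this basis in $H^0(\cO(k))$ do not both vanish on $H$, and they satisfy $F+xF'=0$ there.

Thus $x$ is a ratio of forms of degree $k\ge1$.
Removing a common factor preserves the inequalities $k\le N/2$ and $k(N-k)<N^2/62$.
As $59/3600>1/62$, these imply $k<N/60$.
\end{proof}

\subsection{Plane curves tangent to $H$}

From here on we assume $p>60$.
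Let $\Gamma$ be an irreducible plane curve of degree $e\ge2$ with $2e<p$.
Let $\rho:Z\to\Gamma$ be its normalization, and put $\chi=2g(Z)-2$, so that $\chi\le e(e-3)$.
The Gauss map $\gamma=\rho\times\rho'$ sends $Q\in Z$ to the tangent line of the branch $Q$, and its degree is at most $2e+\chi$.
Let $T$ be the set of branches tangent to $H$.
By (H1),
\[
T=\{Q\in Z:\gamma(Q)=\rho(Q)^{[p]}\}.
\]

\begin{lem}\label{lem:upper}
If $e\ge3$, then $|T|\le\frac25ep+4e+4\chi$.
\end{lem}

\begin{proof}
Let $\nu:\bP^2\to\bP^5$ be the Veronese map.
The bound follows from Lemma \ref{lem:SV} with $\alpha=\nu\circ\gamma$ and $\beta=\nu\circ\rho$, once we know that $\nu\circ\gamma$ has nonzero Wronskian.

Suppose that this Wronskian is zero.
Then $\gamma^{\sf T}B\gamma=0$ for a nonzero symmetric matrix $B$ with entries in $K(Z)^p$.
By (W), both $\det(\rho,\rho',\rho'')$ and $\det(\gamma,\gamma',\gamma'')=\det(\rho,\rho',\rho'')^2$ are nonzero.
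So neither $\rho$ nor $\gamma$ satisfies a linear relation over $K(Z)^p$.
Differentiating, we see that $B\gamma$ is orthogonal to $\gamma$ and $\gamma'$.
Hence $B\gamma=\lambda\rho$ with $\lambda\in K(Z)$, and $\lambda\ne0$ because $B\gamma\neq0$.
A nonzero vector over $K(Z)^p$ in the kernel of $B$ would be orthogonal to $\rho$, so $B$ is invertible.
Now $\rho^{\sf T}B^{-1}\rho=\lambda^{-1}\rho\cdot\gamma=0$, and therefore $\nu\circ\rho$ has Wronskian zero.
This contradicts (W), since the conics cut out a linear system of dimension $5$ and degree $2e<p$ on $Z$.
\end{proof}

\begin{prop}\label{prop:components}
Let $F_0$ and $F_1$ be coprime forms of degree $k$ with $60k\le p$.
Let $F$ be the member of their pencil over a completely ramified value of $F_1/F_0$ on $H$.
Let $\Gamma$ be a component of $F=0$ of multiplicity one, and let $e$ be its degree.
Then $e\le2$.
If $k=e=2$, then $\Gamma$ is tangent to $H$ at no fewer than $p-1$ points.
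\end{prop}

\begin{proof}
We may assume $e\ge2$.
Let $Q\in Z$ be a point with $\rho(Q)\in H$, let $\tau$ be a local parameter at $Q$, and let $0<j_1<j_2\le e$ be the vanishing orders of lines at $Q$.
We have $\Phi(\rho)\equiv\rho(Q)^{[p]}\cdot\rho$ modulo $\tau^p$.
So $\Phi(\rho)$ has order $j_2$ at $Q$ if $Q\in T$, and order $j_1$ otherwise.
Let $T'$ be the set of the latter points.
By (W), the sum of $(j_1-1)+(j_2-2)$ over all points of $Z$ is $3e+3\chi$.
B\'ezout's theorem now gives
\[
eN\le2|T|+|T'|+3e+3\chi .
\]

Let $F'$ be another member of the pencil, and let $Q\in T'$.
Suppose that $\rho(Q)$ is a smooth point of $\Gamma$ which lies on no other component of $F=0$, and not on $F'=0$.
Then $F/F'$ has a simple zero at $\rho(Q)$ on $H$, contrary to the hypothesis.
There are at most $e(e-3)-\chi$ branches at singular points of $\Gamma$, since this number is twice the sum of the delta invariants.
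At most $e(k-e)+ek$ branches lie on the other components or on $F'=0$.
Thus $|T'|\le2ek-3e-\chi$, and
\begin{equation}\label{eq:lower}
eN\le2|T|+2ek+2\chi .
\end{equation}

For $k=e=2$ we have $\chi=-2$, and \eqref{eq:lower} says that $|T|\ge p-1$.
For $e\ge3$ we combine \eqref{eq:lower} with Lemma \ref{lem:upper} and $\chi\le e(k-3)$, and divide by $e$.
This gives
\[
p+1\le\tfrac45p+8+10(k-3)+2k,
\]
that is, $p\le60k-115$.
This is a contradiction.
\end{proof}

\section{Reduction}\label{sec:reduction}

Throughout this section, $x$ is a separating function on $H$ with at least $128$ completely ramified values.
We write $x=F_1/F_0$ as in Proposition \ref{prop:plane}.

\subsection{Reduction to lines and conics}

Write $F_1/F_0=R(G_1/G_0)$, where $R$ is a rational function in one variable and $G_0$, $G_1$ are coprime forms of the smallest possible degree $k_0$.
Then $k_0\deg R=k\le p/60$, so $R$ is separable.
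Let $t$ be the restriction of $G_1/G_0$ to $H$.
By Lemma \ref{lem:RH}, the function $t$ again has at least $128$ completely ramified values.
We call the corresponding members of the pencil $\langle G_0,G_1\rangle$ {\it special}.

We recall Bertini's theorem for pencils \cite[\S 3.3]{Sch}: if a pencil without fixed component has no reduced irreducible member, then it is composed with a pencil of smaller degree, or it consists of polynomials in the $p$-th powers of the variables.
As $k_0$ is minimal and less than $p$, our pencil has a reduced irreducible member.

\begin{prop}\label{prop:k0}
We have $k_0\le2$.
\end{prop}

\begin{proof}
Assume $k_0\ge3$.
Let $D$ be the derivation of $K[X_0,X_1,X_2]$ with coefficient vector $\nabla G_0\times\nabla G_1$.
It kills every member of the pencil, and its coefficients have degree $2k_0-2$.
Up to a scalar, it does not depend on the basis of the pencil.
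If $\Gamma$ is a component of multiplicity one of a member, then $D$ preserves the ideal of $\Gamma$.
With $M_0,\dots,M_5$ the quadratic monomials, put
\[
\Xi=\det(D^iM_j)_{0\le i,j\le5}.
\]
This is a form of degree $12+15(2k_0-3)=30k_0-33$.

We claim that $\Xi\ne0$.
Choose the basis so that $\Gamma_0=\{G_0=0\}$ is reduced and irreducible.
Let $P$ be a smooth point of $\Gamma_0$ with $G_1(P)\ne0$.
By Euler's identity, $\nabla G_0(P)$ and $\nabla G_1(P)$ are independent and $\nabla G_1(P)\cdot P\ne0$.
So their cross product is not a multiple of $P$.
It follows that $h=D\tau$ is nonzero on the cone over $\Gamma_0$, for a separating function $\tau$ on $\Gamma_0$.
By the Leibniz rule and the chain rule, the restriction of $\Xi$ to this cone is $X_0^{12}h^{15}$ times the Wronskian of the functions $M_j/X_0^2$ with respect to $\tau$.
This is nonzero by (W), since $6\le2k_0<p$.
The claim follows.

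Let $\Gamma$ be a component of multiplicity one of a special member.
By Proposition \ref{prop:components}, some nonzero quadratic form $M$ vanishes on $\Gamma$.
Then all the $D^iM$ vanish on $\Gamma$, and hence so does $\Xi$.

On the other hand, if $\Gamma$ has multiplicity $\mu\ge2$ in a member, then the coefficients of $D$ vanish to order at least $\mu-1$ along $\Gamma$.
Therefore $\sum(\mu-1)\deg\Gamma\le2k_0-2$ and $\sum\mu\deg\Gamma<4k_0$, where the sums run over the multiple components of all members.
So the components of multiplicity one of the special members have total degree greater than $124k_0$.
This exceeds $\deg\Xi$, a contradiction.
\end{proof}

\subsection{Line case}

\begin{prop}\label{prop:line}
If $k_0=1$, then after a M\"obius transformation of $t$ we have
\begin{enumerate}
\item[\rm (0)] $K(H)=K(t,z)$ with $z^N=t^p-t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the base point of the pencil.
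A special line is not transversal to $H$ at any point other than $B$.
By (H1), it is the tangent line at a point $P$ such that $P$ is rational or $P^{[p^2]}=B$.
The second case occurs at most once.
Hence $B$ lies on the tangent lines at two distinct rational points.
These lines are rational, and each meets $H$ only at its point of contact.
So $B$ is rational and does not lie on $H$, and (H2) applies.
\end{proof}

\subsection{Conic case}

The special conics turn out to have polarities commuting with the Hermitian polarity.
Such conics were studied by Segre \cite{Seg}.

\begin{prop}\label{prop:conic}
If $k_0=2$, then after a M\"obius transformation of $t$ there are affine coordinates $u$, $v$ in which $H$ and $t$ take one of the following forms:
\begin{enumerate}
\item[\rm (I)] $u^N+v^N+1=0$ and $t=uv$;
\item[\rm (II)] $u^pv+uv^p+1=0$ and $t=uv$;
\item[\rm (III)] $v^p+v=u^N$ and $t=v-u^2/2-cu$, where $c^p=-c$.
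\end{enumerate}
\end{prop}

\begin{proof}
We identify conics with symmetric matrices.
The pencil has a smooth member, so it has at most three singular ones.
Let $A$ be a smooth special member.
By Proposition \ref{prop:components}, there are at least $p-1$ points $P$ on $A$ for which $P^{[p]}$ is proportional to $AP$.
The point $P^{[p]}$ lies on the conic $A^{[p]}$, and the point $AP$ lies on the conic $A^{-1}$.
These two conics have more than four common points, so
\begin{equation}\label{eq:commute}
A^{[p]}\ \text{is proportional to}\ A^{-1}.
\end{equation}

Write the pencil as $A_0+bA_1$, where $A_0$ is smooth and special, and let $\mathcal P$ be the span of $A_0^{[p]}$ and $A_1^{[p]}$.
The matrix $\adj(A_0+bA_1)$ is a polynomial of degree at most $2$ in $b$.
By \eqref{eq:commute} it lies in $\mathcal P$ for at least three values of $b$, hence for all $b$.
With $M=A_0^{-1}A_1$, the coefficients of $\adj(1+bM)$ span the same space as $1$, $M$ and $M^2$.
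So $M$ has a minimal polynomial of degree $2$, and therefore an eigenspace of dimension $2$.
Thus the pencil contains a double line, and we may take $A_1=\ell\ell^{\sf T}$.

Let $O=A_0^{-1}\ell$ be the pole of the line $\ell$.
The formula
\[
(A_0+b\,\ell\ell^{\sf T})^{-1}=A_0^{-1}-\frac{b}{1+b\,\ell\cdot O}\,OO^{\sf T}
\]
shows that $OO^{\sf T}\in\mathcal P$.
Since $\mathcal P$ contains an invertible matrix, it is not spanned by two matrices of rank one.
Hence $O=\ell^{[p]}$ in $\bP^2$.
By \eqref{eq:commute} we also have $O^{[p]}=A_0\ell^{[p]}=A_0O=\ell$, up to scalars.
In particular $O$ is rational.

\medskip
\noindent{\bf Case $O\notin\ell$.}
The line $\ell$ meets the conic $A_0$ in two points $P_1$ and $P_2$.
The tangents at these points are the two tangents of $A_0$ through $O$.
By \eqref{eq:commute}, the line $P_i^{[p]}$ is tangent to $A_0$, and it passes through $O=\ell^{[p]}$.
So $P_1^{[p]}$ and $P_2^{[p]}$ are these two tangents, in some order.

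Write $X=uP_1+vP_2+wO$.
Then the pencil is spanned by $uv$ and $w^2$, and $O^{[p]}\cdot P_i=P_i^{[p]}\cdot O=0$.
If $P_1^{[p]}$ is the tangent at $P_2$, then $\Phi$ is a linear combination of $u^N$, $v^N$ and $w^N$.
Otherwise it is a linear combination of $u^pv$, $uv^p$ and $w^N$.
The coefficients are nonzero because $H$ is smooth.
Rescaling $u$, $v$ and $w$ gives (I) or (II).

\medskip
\noindent{\bf Case $O\in\ell$.}
Here $O$ is a rational point of $H$, and $\ell$ is tangent at $O$ both to $H$ and to $A_0$.
In the coordinates of (H2), the conic $A_0$ is $v=au^2+cu+d$ with $a\ne0$, and we may take $t=v-au^2-cu$.
At an affine point of tangency, comparing the two tangent lines gives $u^p=2au+c$ and $v^p=au^2-d$.
Hence
\[
a^p(2au+c)^2+c^p(2au+c)+d^p=au^2-d
\]
holds for at least $p-2$ values of $u$, and so it holds identically.
This yields $(2a)^{p+1}=1$ and $c+2ac^p=0$.
Choose $\lambda$ with $\lambda^{p-1}=2a$.
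Then $\lambda\in\F_{p^2}$, and the automorphism $(u,v)\mapsto(\lambda u,\lambda^Nv)$ of $H$ reduces us to $a=1/2$.
In that case $c^p=-c$, and we obtain (III).
\end{proof}

\subsection{Galois groups of the normal forms}

We call a subset of $\bP^1$ a {\it subline} if it is the image of $\bP^1(\F_p)$ under a M\"obius transformation.
The roots of $t^N=a$ with $a\ne0$ form a subline, and so do the roots of $t^p+t=a$ together with $\infty$.
A double cover of $\bP^1$ branched exactly along a subline is isomorphic to $Y_2$.

\begin{lem}\label{lem:dihedral}
In the cases {\rm (I)}, {\rm (II)} and {\rm (III)}, the extension $K(H)/K(t)$ is Galois with dihedral group.
Let $L\ne K(t)$ be an intermediate field that is Galois over $K(t)$.
Then one of the following holds.
\begin{enumerate}
\item[\rm (a)] $L$ is the fixed field of a cyclic group, and the branch locus of $L/K(t)$ consists of a subline and at most two other points.
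If $L/K(t)$ is quadratic, there are no other points.
\item[\rm (b)] $L/K(t)$ is quadratic, and $L(\sqrt t)/K(\sqrt t)$ is a quadratic extension branched exactly along a subline.
\end{enumerate}
\end{lem}

\begin{proof}
In case (I), the elements $u^N$ and $v^N$ have sum $-1$ and product $t^N$.
So the degree of the extension is at most $2N$.
The maps $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ with $\zeta^N=1$ and the exchange of $u$ and $v$ generate a dihedral group of that order fixing $t$.
The three quadratic subfields are given by
\[
(u^N-v^N)^2=1-4t^N,\qquad(u^{N/2}\pm v^{N/2})^2=-1\pm2t^{N/2}.
\]

In case (II), the elements $u^{p-1}$ and $v^{p-1}$ have sum $-1/t$ and product $t^{p-1}$.
The same maps with $\zeta\in\F_p^\times$ give a dihedral Galois group of order $2(p-1)$.
Here
\[
(u^{p-1}-v^{p-1})^2=t^{-2}(1-4t^N),\qquad(u^{(p-1)/2}\pm v^{(p-1)/2})^2=t^{-1}(-1\pm2t^{N/2}).
\]

In case (III), the function $t$ has degree $2p$, and
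\[
(u^p-u-c)^2=c^2-2(t^p+t).
\]
The Galois group is dihedral of order $2p$.
It consists of the maps $u\mapsto u+b$ with $b\in\F_p$ and $u\mapsto-u+b$ with $b^p-b=2c$.

In each case, the first displayed equation describes the fixed field $L_0$ of the group of rotations, and $L_0/K(t)$ is branched exactly along a subline.
The rotations act freely on the affine part of $H$, and the points at infinity lie over $t=0$ or $t=\infty$.
So (a) holds whenever $\Gal(K(H)/L)$ consists of rotations.
The only other proper normal subgroups are the two remaining subgroups of index $2$ in cases (I) and (II).
For these, the displayed equations give (b).
\end{proof}

\section{Main results}\label{sec:main}

In this section we prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.
One ingredient, on rational functions with few values, is postponed to Subsection \ref{subsec:values}.

\subsection{Proofs of the theorems}

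If $K(C)\subset K(H)$, then the separable closure of $K(C)$ in $K(H)$ is $K(H)^{p^j}$ for some $j$.
This field is $K$-isomorphic to $K(H)$, because $H$ is defined over $\F_p$.
So every subcover of $H$ is the target of a separable cover.

\begin{prop}\label{prop:main}
Let $K(H)/K(C)$ be separable, and let $K(C)/K(x)$ be Galois with $n\ge128$ branch points.
Then there is a rational function field $K(s)\supset K(x)$ such that the compositum $L=K(C)(s)$ has the following properties.
\begin{enumerate}
\item[\rm (1)] $L\cong K(H/U)$ for a cyclic subgroup $U$ of $\Aut(H)$.
\item[\rm (2)] $K(s)/K(x)$ is Galois, and its group is a subgroup of $\PGL_2(\F_p)$ of an order $e$ with $e(n-4)\le p-1$ and $p+1\le en$.
\item[\rm (3)] If $K(C)/K(x)$ is cyclic, then $L=K(s,z)$ with $z^m=s^p-s$ for a divisor $m$ of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the branch locus of $K(C)/K(x)$.
Every point of $S$ is a completely ramified value of $x$ on $H$.
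By Section \ref{sec:reduction}, we have $x=R(t)$ with $\deg R\le p/60$, where $t$ has one of the forms (0), (I), (II), (III).
The field $K(C)(t)\subset K(H)$ is Galois over $K(t)$.
It is different from $K(t)$, since $C$ has positive genus.

In case (0) we put $s=t$.
Then $L=K(Y_m)$ for a divisor $m>1$ of $N$.
In the other cases we apply Lemma \ref{lem:dihedral} to $K(C)(t)$.
We let $s$ be a M\"obius transform of $t$ in case (a), and of $\sqrt t$ in case (b), chosen so that the subline in question is $\bP^1(\F_p)$.
In case (b) we have $L=K(Y_2)$.
This proves (1).
It also proves (3), because a cyclic quotient of a dihedral group has order at most $2$.

In all cases, the branch locus $B$ of $L/K(s)$ contains $\bP^1(\F_p)$ and has at most $p+3$ elements.
Moreover $x=R_1(s)$, where $R_1$ has degree $e\le p/30$.
Since $L/K(s)$ is a base change of $K(C)/K(x)$, we have $R_1(B)\subset S$, and hence $p+1\le en$.
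For the same reason, every point of $R_1^{-1}(S)$ at which $R_1$ is unramified belongs to $B$.
Lemma \ref{lem:RH} gives $e(n-4)+4\le p+3$.

By Proposition \ref{prop:values} below, $K(s)/K(x)$ is Galois.
So is the compositum $L/K(x)$, and therefore $\Gal(K(s)/K(x))$ preserves $B$.
Each of its elements then maps at least three points of $\bP^1(\F_p)$ into $\bP^1(\F_p)$, and so lies in $\PGL_2(\F_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
With the notation of Proposition \ref{prop:main}, the extension $L/K(C)$ is Galois.
Its group $G$ embeds by restriction into $\Gal(K(s)/K(x))$, which has order less than $p$.
Now use (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
It is clear that (ii) implies (i).
If (i) holds, then $L=K(Y_m)$ by Proposition \ref{prop:main} (3), and the group $G$ of the preceding proof is admissible.
This gives (iii).

Assume (iii).
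For $\sigma(s)=(as+b)/(cs+d)$ in $\PGL_2(\F_p)$ we have
\[
\sigma(s)^p-\sigma(s)=\frac{(ad-bc)(s^p-s)}{(cs+d)^N}.
\]
So $\sigma$ extends to an automorphism of $K(Y_N)$.
As $K(Y_N)/K(s)$ is cyclic, $K(Y_N)$ is Galois over the fixed field in $K(s)$ of any subgroup of $\PGL_2(\F_p)$.
The field $K(Y_m)^G$ lies between $K(s)^G$ and $K(Y_N)$.
Hence $K(Y_N)/K(Y_m)^G$ is Galois, which is (ii).

Finally, suppose that four branch points have ramification index greater than $2$, and let $H\to C$ be separable.
By Lemma \ref{lem:RH}, the function $R$ in the proof of Proposition \ref{prop:main} is unramified at some point over one of them.
At that point $K(C)(t)/K(t)$ has ramification index greater than $2$.
A cyclic subextension in Lemma \ref{lem:dihedral} is quadratic, so we are in case (0) and $s=t$.
By the preceding paragraph $K(H)/K(x)$ is Galois, and hence so is $K(H)/K(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
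The double cover $C\to\bP^1$ has $2g+2\ge128$ branch points.
In Proposition \ref{prop:main} the extension $L/K(s)$ is quadratic, so $m=2$.
As above, $\Gal(L/K(C))$ is admissible.
\end{proof}

\begin{rem}
All automorphisms of $H$ are defined over $\F_{p^2}$.
Also, an isomorphism over $K$ between $\F_{p^2}$-maximal curves of genus at least $2$ is defined over $\F_{p^2}$, by \cite[Lemma 2.2]{MW1}.
So if the curve $C$ in Theorem \ref{thm:A} is $\F_{p^2}$-maximal and satisfies (i), then it is a Galois subcover of $H$ over $\F_{p^2}$.
\end{rem}

\subsection{Rational functions with few values}\label{subsec:values}

\begin{prop}\label{prop:values}
Let $R\in K(s)$ have degree $e\ge1$, and let $n\ge32$ be an integer with $e(n-4)\le p-1$.
If $R$ takes at most $n$ values on $\bP^1(\F_p)$, then $K(s)/K(R)$ is Galois.
\end{prop}

\begin{proof}
Let $M$ be the number of pairs $(s,s')\in\bP^1(\F_p)^2$ with $R(s)=R(s')$.
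By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
M\ge\frac{N^2}n>Ne\Bigl(1-\frac4n\Bigr)\ge\frac78Ne .
\end{equation}

Consider the curve $R(s)=R(s')$ in $\bP^1\times\bP^1$, which has bidegree $(e,e)$.
On each irreducible component the two projections have the same degree $a\ge1$, since their composites with $R$ agree.
The numbers $a$ add up to at most $e$.
The components with $a=1$ are the graphs of the elements of $G=\Aut(K(s)/K(R))$, and each contains at most $N$ of our pairs.

Let $Z$ be the normalization of a component with $a\ge2$.
Then $2g(Z)-2\le2a(a-2)$.
The Segre map $\alpha:Z\to\bP^3$ has degree $2a<p$, and its image lies in no plane.
By (W), Lemma \ref{lem:SV} applies with $\beta=\alpha$.
It shows that the component contains at most
\[
\frac{2ap+6a+6a(a-2)}3\le a\Bigl(\frac{2p}3+2a\Bigr)\le aN\Bigl(\frac23+\frac1{14}\Bigr)
\]
of our pairs, where we used $a\le e<N/28$.

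If the extension is not Galois, then $|G|\le e/2$.
In that case
\[
M\le N|G|+N(e-|G|)\Bigl(\frac23+\frac1{14}\Bigr)\le\frac{73}{84}Ne .
\]
Since $73/84<7/8$, this contradicts \eqref{eq:CS}.
\end{proof}

\section{Hyperelliptic subcovers}\label{sec:genera}

This section translates Theorem \ref{thm:B} into arithmetic conditions on the genus.

\subsection{Genera and isomorphism classes}

We use Dickson's list of the subgroups of $\PGL_2(\F_p)$ of order prime to $p$, see \cite[Appendix A]{HKT}.
Such a subgroup is cyclic of order $c$ or dihedral of order $2c$, where $c$ divides $p-1$ or $p+1$, or else it is $A_4$, $S_4$ or $A_5$.
There is a bounded number of conjugacy classes for each isomorphism type.

\begin{cor}\label{cor:genera}
\begin{enumerate}
\item[\rm (1)] Suppose that $H$ has a hyperelliptic subcover of genus $g\ge63$ and that $p\ge120(g+1)$.
Then $p\equiv\pm1\pmod r$ for an integer $r$ with $|r-2g|\le2$ or $|r-4g|\le4$.
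\item[\rm (2)] The number of isomorphism classes of hyperelliptic subcovers of $H$ of genus at least $63$ is at most an absolute constant times the number of divisors of $p^2-1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Proposition \ref{prop:main} (2), with $n=2g+2$, gives a subgroup of $\PGL_2(\F_p)$ of order $e<p$ such that
\[
2g-2\le\frac{p-1}e<\frac{p+1}e\le2g+2 .
\]
The assumption on $p$ implies $e>60$.
So $e=c$ or $e=2c$, where $c$ divides $p\mp1$, and we can take $r=(p\mp1)/c$.

(2) By Dickson's list, the number of conjugacy classes of subgroups $\overline G$ of $\PGL_2(\F_p)$ of order prime to $p$ satisfies the stated bound.
Every element of $\PGL_2(\F_p)$ lifts to $Y_2$, so conjugate subgroups give the same quotients up to isomorphism.
Two admissible lifts of $\overline G$ to $\Aut(Y_2)$ differ by a homomorphism $\overline G\to\{\pm1\}$, and there are at most four of these.
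The assertion follows from Theorem \ref{thm:B}.
\end{proof}

\end{document}
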